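\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=3pt}

\title{The Kelly--Trotter conjecture and Dilworth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong and Wang that refutes the Kelly--Trotter conjecture on the dimension of poset products.
Writing $R_m$ for the poset of vertices and edges of the complete graph $K_m$, we show that
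\[
\dim(R_m\times R_m)<\left(1+\frac{2}{\log_2 6}\right)\dim R_m+4
\]
for every $m\ge3$.
The proof compares two exponents that are both multiples of the width of one Boolean lattice.
The width cancels, so no asymptotic estimate is needed, and the only result quoted is Dilworth's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{dimension} of a finite poset $P$, defined by Dushnik and Miller~\cite{DM} and written $\dim P$, is the smallest positive number of linear extensions of $P$ whose intersection is the order of $P$.
Dimension is subadditive under Cartesian products:
\begin{equation}\label{eq:subadditive}
\dim(P\times Q)\le\dim P+\dim Q.
\end{equation}
The conjecture of Kelly and Trotter~\cite{KT}, from 1982, says that this estimate is never off by more than two, that is,
\begin{equation*}\tag{KT}\label{eq:KT}
\dim(P\times Q)\ge\dim P+\dim Q-2.
\end{equation*}

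Baker~\cite{Baker} showed that~\eqref{eq:subadditive} is an equality for nontrivial bounded posets, and Trotter~\cite{Trotter} found squares that attain equality in~\eqref{eq:KT}.
Reuter~\cite{Reuter} bounded the dimension of products by means of coverings, a method taken further by Felsner, M\"utze, and Wittmann~\cite{FMW}.
Bergman~\cite{Bergman} collected related questions.
Dong and Wang first verified~\eqref{eq:KT} for two factors of dimension three~\cite{DW1}, and then showed that it is false in general~\cite{DW2}.

Their counterexamples are the incidence posets $R_m$, $m\ge3$, which consist of the one- and two-element subsets of $[m]=\{1,\ldots,m\}$ under inclusion.
The main theorem of~\cite{DW2} bounds $\dim(R_m\times R_m)$ by $(1+2/\log_26)\dim R_m+C$ for some constant $C$ and all large $m$.
We prove it with $C=4$ and for all $m\ge3$.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:main}}
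\begin{theorem}
For every integer $m\ge3$,
\[
\dim(R_m\times R_m)<\left(1+\frac{2}{\log_2 6}\right)\dim R_m+4.
\]
Hence $P=Q=R_m$ violates~\eqref{eq:KT} whenever $\dim R_m\ge27$, and so for all large $m$.
\end{theorem}
\endgroup

Any such bound must relate $d=\dim R_m$ to a construction with a size parameter $r$.
Dong and Wang show that $\log_2m=O(2^d/\sqrt d)$ and that their construction handles $\log_2m$ up to $\Theta(6^r/\sqrt r)$.
The two square roots have to be matched to keep the error term constant.
For this they use the Ho\c{s}ten--Morris formula for $\dim R_m$~\cite{HM}, a comparison of maximal intersecting families with antichains~\cite{BMMV}, Hansel's bound on the number of antichains~\cite{Hansel}, and Stirling's formula.
They then pass to products by Reuter's covering theorem.

Our proof quotes none of these results.
It rests on expressing both quantities through the width $w_r$ of the same Boolean lattice $2^{[r]}$.
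A partition of this lattice into $w_r$ chains gives $\log_2m\le2^{d-r+1}w_r$ for $r\le d/2$.
An antichain of size $w_r$ gives a construction that handles $\log_2m\le3^rw_r$.
Thus we need only $2^{d+1}\le6^r$, and the value of $w_r$ plays no role.

The other ingredients have the following sources.
Lemma~\ref{lem:upsets} is the elementary lower-bound argument behind the results of Spencer~\cite{Spencer} and Ho\c{s}ten and Morris~\cite{HM}.
Counting by a partition into products of two chains, as in Lemma~\ref{lem:count}, appears in Falgas-Ravry, R\"aty, and Tomon~\cite[Theorem~2.1]{FRT}; they use chains of comparable lengths, which we do not need.
Lemma~\ref{lem:functions} is a variant of the construction of Dong and Wang~\cite[Sections~3 and~4.3]{DW2}, which combines Spencer's lexicographic orders with blocks of size three.
The tie-breaking in Proposition~\ref{prop:product} is the idea of Reuter's theorem~\cite{Reuter}; see also~\cite[Theorem~21]{FMW}.
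We do not treat the further results of~\cite{DW2} on three-color coverings and on grids.

\section{Upsets and incidence posets}\label{sec:upsets}

We use the standard description of dimension by coordinates: $\dim P\le n$ if and only if there are order-preserving maps $g_1,\ldots,g_n$ from $P$ to chains such that, whenever $u\nleq v$, some $j$ satisfies $g_j(u)>g_j(v)$.
We call such maps \emph{coordinates} for $P$.
Indeed, positions in the linear extensions give real-valued coordinates.
Conversely, sorting $P$ by each $g_j$, with ties broken by a fixed linear extension, gives $n$ linear extensions whose intersection is the order of $P$.
Inequality~\eqref{eq:subadditive} follows by listing the coordinates of both factors.

An \emph{upset} of a poset is a subset that contains everything above each of its elements.
The \emph{width} of a poset is the largest size of an antichain in it.
Dilworth's theorem~\cite{Dilworth} states that a finite poset of width $w$ can be partitioned into $w$ chains.
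Throughout, $2^{[r]}$ is ordered by inclusion and $w_r$ denotes its width.

\begin{lemma}\label{lem:upsets}
If $\dim R_m=d$, then $2^{[d]}$ has at least $m$ upsets.
In particular, $m\le2^{2^d}$.
\end{lemma}

\begin{proof}
Take coordinates $g_1,\ldots,g_d$ for $R_m$.
For distinct $x,y\in[m]$, put
\[
D(x,y)=\{j\in[d]:g_j(\{x\})>g_j(\{y\})\},
\]
and let $\mathcal U_x$ be the upset of all subsets of $[d]$ that contain $D(x,z)$ for some $z\ne x$.

Let $x\ne y$.
For each $z\ne y$ we have $\{y\}\nsubseteq\{x,z\}$, so some $j$ satisfies $g_j(\{y\})>g_j(\{x,z\})$.
Since $g_j$ preserves order, $j\in D(y,z)\setminus D(x,y)$.
Thus $D(x,y)$ contains no $D(y,z)$, and so $D(x,y)\in\mathcal U_x\setminus\mathcal U_y$.
The $m$ upsets $\mathcal U_x$ are therefore distinct.
\end{proof}

\begin{lemma}\label{lem:count}
If $1\le r\le d/2$, then $2^{[d]}$ has at most $2^N$ upsets, where $N=2^{d-r+1}w_r$.
\end{lemma}

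\begin{proof}
By Dilworth's theorem, $2^{[r]}$ has a partition $\mathcal K$ into $w_r$ chains.
Identify $2^{[d]}$ with $2^{[r]}\times2^{[r]}\times2^{[d-2r]}$, and cut it into the rectangles $K\times K'\times\{T\}$, where $K,K'\in\mathcal K$ and $T\subseteq[d-2r]$.
An upset of $2^{[d]}$ meets each rectangle in an upset of that rectangle.
The latter is determined by its boundary, a staircase path with $|K|+|K'|$ steps, each horizontal or vertical.
The total number of steps over all rectangles is
\[
2^{d-2r}\sum_{K,K'\in\mathcal K}\bigl(|K|+|K'|\bigr)=2^{d-2r}\cdot2w_r2^r=N.
\]
Hence there are at most $2^N$ upsets.
\end{proof}

\section{Products with incidence posets}\label{sec:products}

We now use the other side of Dilworth's theorem, an antichain of size $w_r$, to construct coordinates for products.
Fix $r\ge1$, and let $I$ be the disjoint union of three-element sets $I_1,\ldots,I_r$ and a two-element set $I_{r+1}=\{a,b\}$.

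\begin{lemma}\label{lem:functions}
If $\log_2m\le3^rw_r$, then there are functions $f_i:[m]\to\RR$, $i\in I$, such that for all $x\in[m]$ and all $y,z\in[m]\setminus\{x\}$, possibly equal:
\begin{enumerate}
\item some $i\in I$ satisfies $f_i(x)>\max\{f_i(y),f_i(z)\}$;
\item for each $j\in[r+1]$, some $i\in I_j$ satisfies $f_i(x)>f_i(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an antichain of size $w_r$ in $2^{[r]}$.
For each member $W$ of it, form all $3^r$ sets $A\subseteq I$ that consist of $a$, two points of $I_j$ for each $j\in W$, and one point of $I_j$ for each $j\in[r]\setminus W$.
This gives $\ell=3^rw_r$ sets $A_1,\ldots,A_\ell$.
None contains another, since an inclusion forces the two sets $W$ to be comparable, hence equal, and then the sizes agree.

As $m\le2^\ell$, we may give the elements $x\in[m]$ distinct sequences $(x_1,\ldots,x_\ell)$ with $x_p\in\{A_p,I\setminus A_p\}$ for each $p$.
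Put
\[
f_i(x)=\sum_{p\,:\,i\in x_p}2^{-p}.
\]
Let $p$ be the first index with $x_p\ne y_p$.
Then $y_p=I\setminus x_p$, so comparing binary expansions gives $f_i(x)>f_i(y)$ for all $i\in x_p$.
Both $A_p$ and its complement meet every $I_j$, which proves~(ii).

For~(i), let $q$ be the first index with $x_q\ne z_q$; any $i\in x_p\cap x_q$ will do.
If both $x_p$ and $x_q$ contain $a$, or both contain $b$, such an $i$ exists.
Otherwise $p\ne q$ and $x_p\cap x_q$ is $A_p\setminus A_q$ or $A_q\setminus A_p$, neither of which is empty.
\end{proof}

\begin{proposition}\label{prop:product}
If $m\ge3$ and $\log_2m\le3^rw_r$, then every finite poset $P$ with $\dim P>r$ satisfies
\[
\dim(P\times R_m)\le\dim P+2r+1.
\]
\end{proposition}

\begin{proof}
Let $n=\dim P$, and take real-valued coordinates $g_1,\ldots,g_n$ for $P$.
Extend the functions of Lemma~\ref{lem:functions} to $R_m$ by $f_i(X)=\max_{x\in X}f_i(x)$.
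Order $\RR^2$ lexicographically, and consider the following maps on $P\times R_m$:
\[
F_i(u,X)=\bigl(f_i(X),g_j(u)\bigr)\quad(i\in I_j,\ j\le r+1),
\qquad
G_j(u,X)=g_j(u)\quad(r+1<j\le n).
\]
They preserve order, and there are $(3r+2)+(n-r-1)=n+2r+1$ of them.
To see that they are coordinates, suppose that $(u,X)\nleq(v,Y)$.

If there is an $x\in X\setminus Y$, then~(i) gives an $i$ with $f_i(X)\ge f_i(x)>f_i(Y)$.
Hence $F_i(u,X)>F_i(v,Y)$.

Otherwise $X\subseteq Y$, so $u\nleq v$ and $g_j(u)>g_j(v)$ for some $j$.
If $j>r+1$, then $G_j(u,X)>G_j(v,Y)$.
If $j\le r+1$, pick $x\in X$ and $y\ne x$ with $Y\subseteq\{x,y\}$.
By~(ii), some $i\in I_j$ has $f_i(x)>f_i(y)$.
Then $f_i(X)=f_i(x)=f_i(Y)$, and the second entry gives $F_i(u,X)>F_i(v,Y)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $m\ge3$,
\[
\dim(R_m\times R_m)<\left(1+\frac{2}{\log_2 6}\right)\dim R_m+4.
\]
Hence $P=Q=R_m$ violates~\eqref{eq:KT} whenever $\dim R_m\ge27$, and so for all large $m$.
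\end{theorem}

\begin{proof}
Put $d=\dim R_m$ and $r=\lceil(d+1)/\log_26\rceil$, so that $2^{d+1}\le6^r$.
If $r\le d/2$, then Lemmas~\ref{lem:upsets} and~\ref{lem:count} give
\[
\log_2m\le2^{d-r+1}w_r\le3^rw_r,
\]
and Proposition~\ref{prop:product} with $P=R_m$ yields $\dim(R_m\times R_m)\le d+2r+1$.
If $r>d/2$, the same bound follows from~\eqref{eq:subadditive}.
In both cases,
\[
\dim(R_m\times R_m)<d+\frac{2(d+1)}{\log_26}+3<\left(1+\frac{2}{\log_26}\right)d+4.
\]

Since $6^7>2^{18}$, we have $2/\log_26<7/9$, so the right-hand side is below $2d-2$ for $d\ge27$.
Finally, $d\ge\log_2\log_2m$ by Lemma~\ref{lem:upsets}.
\end{proof}

\begin{remark}
To refute~\eqref{eq:KT} with a slightly larger coefficient, one can omit Lemma~\ref{lem:count} and Dilworth's theorem.
The largest level of $2^{[r]}$ shows that $w_r\ge2^r/(r+1)$.
Take $d=\dim R_m$ and $r=\lceil2d/5\rceil$.
As $6^2>2^5$, for large $d$ we have $r<d$ and $3^rw_r\ge6^r/(r+1)\ge2^d\ge\log_2m$.
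Proposition~\ref{prop:product} then gives $\dim(R_m\times R_m)<9d/5+3$.
\end{remark}

\begin{thebibliography}{99}
\small
\raggedright

\bibitem{Baker}
K. A. Baker,
Dimension, join-independence, and breadth in partially ordered sets,
honors thesis, Harvard University, 1961.

\bibitem{Bergman}
G. M. Bergman,
Some frustrating questions on dimensions of products of posets,
\emph{Discrete Math.} \textbf{349} (2026), no.~6, 115002.

\bibitem{BMMV}
A. E. Brouwer, C. F. Mills, W. H. Mills and A. Verbeek,
Counting families of mutually intersecting sets,
\emph{Electron. J. Combin.} \textbf{20} (2013), no.~2, Paper~P8.

\bibitem{Dilworth}
R. P. Dilworth,
A decomposition theorem for partially ordered sets,
\emph{Ann. of Math.} (2) \textbf{51} (1950), 161--166.

\bibitem{DW1}
Z. Dong and K. Wang,
The Kelly--Trotter product conjecture for posets of dimension three,
preprint, 2026, arXiv:2608.14434.

\bibitem{DW2}
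Z. Dong and K. Wang,
The Kelly--Trotter conjecture and dimension of poset products,
preprint, 2026, arXiv:2609.31441.

\bibitem{DM}
B. Dushnik and E. W. Miller,
Partially ordered sets,
\emph{Amer. J. Math.} \textbf{63} (1941), 600--610.

\bibitem{FRT}
V. Falgas-Ravry, E. R\"aty and I. Tomon,
Dedekind's problem in the hypergrid,
2023, arXiv:2310.12946.

\bibitem{FMW}
S. Felsner, T. M\"utze and M. Wittmann,
Order dimension, grids, and products,
\emph{Order} \textbf{42} (2025), 811--827.

\bibitem{Hansel}
G. Hansel,
Sur le nombre des fonctions bool\'eennes monotones de $n$ variables,
\emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{262} (1966), 1088--1090.

\bibitem{HM}
S. Ho\c{s}ten and W. D. Morris, Jr.,
The order dimension of the complete graph,
\emph{Discrete Math.} \textbf{201} (1999), 133--139.

\bibitem{KT}
D. Kelly and W. T. Trotter,
Dimension theory for ordered sets,
in \emph{Ordered Sets}, I. Rival (ed.), D. Reidel, Dordrecht, 1982, 171--211.

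\bibitem{Reuter}
K. Reuter,
On the dimension of the Cartesian product of relations and orders,
\emph{Order} \textbf{6} (1989), 277--293.

\bibitem{Spencer}
J. Spencer,
Minimal scrambling sets of simple orders,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{22} (1971), 349--353.

\bibitem{Trotter}
W. T. Trotter,
The dimension of the Cartesian product of partial orders,
\emph{Discrete Math.} \textbf{53} (1985), 255--263.

\end{thebibliography}
\end{document}
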